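\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title[A short proof that two of $\zeta(5),\ldots,\zeta(35)$ are irrational]{A short proof that at least two of $\zeta(5),\zeta(7),\ldots,\zeta(35)$ are irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lai and Zhou stated in the title. It rests on one Gram determinant of partial fractions, whose entries are integers and whose size is controlled by Cauchy's determinant and Hadamard's inequality. The only numerical step is a six-term inequality that can be checked by hand.
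\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the irrationality of the Riemann zeta function at small odd integers. Ap\'ery \cite{Ap79} settled the case of $\zeta(3)$. Ball and Rivoal \cite{BR01} proved that infinitely many odd zeta values are irrational, and Zudilin \cite{Zu01} located one of them among $\zeta(5),\zeta(7),\zeta(9),\zeta(11)$. Rivoal and Zudilin \cite{RZ20} found two irrational values between $\zeta(5)$ and $\zeta(69)$. In 2021 this range was shortened as follows.

\begin{theorem}[Lai and Zhou \cite{LZ22}]\label{main}
At least two of the sixteen numbers $\zeta(5),\zeta(7),\ldots,\zeta(35)$ are irrational.
\end{theorem}

The original proof extracts a large product of primes $\Phi_n$ from the coefficients of a linear form. The form depends on $38$ parameters found by a search, and the growth of $\Phi_n$ is evaluated by computer. Two other routes are now available. One may combine Fauzan's proof \cite{Fa26} that $\zeta(5)$ is irrational with Zudilin's result \cite{Zu04} that one of $\zeta(7),\ldots,\zeta(35)$ is irrational. One may also quote Davidson \cite{Da26}, who obtains two irrational values in a much shorter range. Both routes require fine prime-by-prime estimates, potential theory or contour asymptotics, and substantial numerical verification.

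Our purpose is to prove Theorem \ref{main} without any of these. We use the prime number theorem, the maximum modulus principle and classical facts about determinants. No earlier irrationality result is needed.

The method has the following origins. Unwanted zeta values are eliminated by summing a rational function over fractional points, as proposed by Zudilin \cite{Zu18} and developed in \cite{Sp18,FSZ19,LY20}. The linear forms are then arranged in a determinant. This idea was studied by Zudilin \cite{Zu17} and Brown \cite{Br26}, and Fauzan \cite{Fa26} showed how much it can save in the denominators. The closest work is that of Fischler, Lai, Sprang and Zudilin \cite{FLSZ26}, who combine the two techniques to count irrational odd zeta values asymptotically. Our linear functional is of the type used there, and our rank estimate (Lemma \ref{rank}) is an instance of their non-vanishing method.

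What we add is a choice of basis and a way to estimate the determinant. The authors of \cite{FLSZ26} use bases of Pochhammer polynomials, with bounds designed for large ranges. We use the partial fractions $(D/(t-k))^i$, where $D$ is a least common multiple. In this basis, integrality of the individual entries is all the arithmetic we need. Moreover, the minors that occur are Cauchy determinants, so they factor completely.

Sections \ref{sec:forms}--\ref{sec:rank} construct a non-zero integer $\Delta_n$ under the assumption that Theorem \ref{main} fails. Section \ref{sec:asymp} shows that $\Delta_n\to0$, using an elementary integral evaluated in Section \ref{sec:comp}.

\section{Rational Functions and Linear Forms}\label{sec:forms}

Assume from now on that Theorem \ref{main} is false. Then there are an odd index $i_0\in[5,35]$ and an integer $A\geqslant1$ such that $A\zeta(i)\in\Z$ for every odd $i\in[5,35]$ other than $i_0$. On the lattice $\Lambda=\frac14\Z$ define
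\[
w(t)=A\left(1-(2^3+2^{i_0})\,\mathbf{1}_{2t\in\Z}+2^{3+i_0}\,\mathbf{1}_{t\in\Z}\right).
\]
This function is even, $1$-periodic and integer-valued, and $w(1/4)=A$. Since $\sum_{m\geqslant1}(m/b)^{-i}=b^i\zeta(i)$, our assumption gives
\begin{equation}\label{xi}
\xi_i:=\sum_{t\in\Lambda,\ t>0}\frac{w(t)}{t^i}=A(2^i-2^3)(2^i-2^{i_0})\zeta(i)\in\Z\qquad(i=3,5,\ldots,35).
\end{equation}

Let $n\geqslant2$ be an integer. The index $k$ always runs over the integers in $[-n,n]$. Put
\[
D=\operatorname{lcm}(1,2,\ldots,2n),\qquad f_k(t)=\frac{D}{t-k},\qquad Q(t)=\prod_k(t-k),\qquad T=\{t\in\Lambda:|t|>n\}.
\]
With $\Theta=\{\frac14,\frac12,\frac34\}$, define
\begin{equation}\label{R}
R(t)=2^{16n}D^3\prod_{\theta\in\Theta}\frac{\prod_{\ell=-n}^{n-1}(t-\ell-\theta)}{Q(t)}.
\end{equation}
The function $R$ is odd and has degree $-3$. Its zeros are the non-integral points of $\Lambda\cap[-n,n]$. For a rational function $F$ of degree at most $-2$ without poles in $T$, let
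\[
S(F)=\sum_{t\in T}\sgn(t)w(t)F(t).
\]

\begin{lemma}\label{linearform}
Let $F=\sum_kF_k$ have degree at most $-2$, where $F_k=\sum_{i=1}^{35}a_{i,k}f_k^i$. Then
\[
S(F)=2\sum_{i=3,5,\ldots,35}\rho_i\xi_i-\rho_0,
\]
where
\[
\rho_i=D^i\sum_ka_{i,k}\quad(i\geqslant1),\qquad
\rho_0=\sum_k\ \sum_{\substack{\tau\in\Lambda\cap[-n,n]\\ \tau\neq k}}\sgn(\tau-k)w(\tau)F_k(\tau).
\]
\end{lemma}

\begin{proof}
Let $X>2n$. As $w$ is even and $1$-periodic,
\[
\sum_k\ \sum_{\substack{t\in\Lambda\\0<|t-k|\leqslant X}}\sgn(t-k)w(t)F_k(t)
=2\sum_{i=1,3,\ldots,35}\rho_i\sum_{\substack{t\in\Lambda\\0<t\leqslant X}}\frac{w(t)}{t^i}.
\]
On the right, $\rho_1=\lim_{t\to\infty}tF(t)=0$. On the left, the terms with $|t|\leqslant n$ add up to $\rho_0$. In the other terms $\sgn(t-k)=\sgn(t)$, and replacing the condition $|t-k|\leqslant X$ by $|t|\leqslant X$ changes their sum by $O(1/X)$ for fixed $n$ and $F$. Now let $X\to\infty$.
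\end{proof}

\section{Arithmetic of Coefficients}\label{sec:arith}

Let $\M_s$ be the $\Z$-module spanned by the functions $f_k^i$ with $|k|\leqslant n$ and $1\leqslant i\leqslant s$. The two arguments in this section are known; compare \cite{Zu18} and \cite[Lemma 2]{FSZ19}.

\begin{lemma}\label{module}
We have $\M_r\M_s\subset\M_{r+s}$ for all $r,s\geqslant1$, and $R\in\M_3$.
\end{lemma}

\begin{proof}
For $k\neq k'$ we have $f_kf_{k'}=\frac{D}{k-k'}(f_k-f_{k'})$, and $k-k'$ divides $D$. Induction on $a+b$ gives $f_k^af_{k'}^b\in\M_{a+b}$, which proves the first claim.

Let $b\in\{2,4\}$ be the denominator of $\theta\in\Theta$, and put
\[
G_\theta(t)=(2b)^{2n}\,\frac{\prod_{\ell=-n}^{n-1}(t-\ell-\theta)}{Q(t)}.
\]
This function vanishes at infinity and has simple poles. Its residue at $k$ is
\[
(-1)^{n-k}\binom{2n}{n+k}\cdot(2b)^{2n}\binom{n+k-\theta}{2n}.
\]
The residue is $p$-integral for every odd prime $p$, because $\binom{x}{2n}\in\Z_p$ for $x\in\Z_p$. It is $2$-integral because $\ord_2((2n)!)\leqslant2n$. Hence $DG_\theta\in\M_1$, and $R=\prod_{\theta\in\Theta}(DG_\theta)\in\M_3$.
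\end{proof}

\begin{lemma}\label{integral}
For all $f,g\in\M_{16}$ we have $S(Rfg)\in\Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{module}, $F=Rfg$ lies in $\M_{35}$, so Lemma \ref{linearform} applies with $a_{i,k}\in\Z$. In view of \eqref{xi}, it suffices to show that $F_k(\tau)\in\Z$ whenever $\tau\in\Lambda\cap[-n,n]$ and $\tau\neq k$. If $\tau\in\Z$, this holds because $\tau-k$ divides $D$.

Let $\tau\notin\Z$, and fix a prime $p$. At most one $k$ satisfies $\ord_p(\tau-k)>\ord_p(D)$, since the difference of two distinct indices divides $D$. Thus all the numbers $F_k(\tau)$ are $p$-integral, with at most one exception. Their sum is $F(\tau)=0$, so there is no exception.
\end{proof}

\section{Non-vanishing of Determinants}\label{sec:rank}

Put $N=16(2n+1)$, and list the functions $f_k^i$ with $1\leqslant i\leqslant16$ as $e_1,\ldots,e_N$. They form a basis of the real vector space
\[
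\mathcal V=\{P/Q^{16}:P\in\R[t],\ \deg P<N\}.
\]
Each absolutely summable weight $\omega\colon T\to\R$ defines a symmetric bilinear form on $\mathcal V$,
\[
B_\omega(f,g)=\sum_{t\in T}\omega(t)f(t)g(t).
\]
For $\omega_0(t)=\sgn(t)w(t)R(t)$, Lemma \ref{integral} says that $B_{\omega_0}$ is integer-valued on $\M_{16}$. Since $\omega_0$ changes sign, this form may be degenerate. We bound its kernel by applying a difference equation to a Cauchy transform, as in \cite[\S5]{FLSZ26}. A related rank bound appears in \cite[\S2.5]{Da26}.

\begin{lemma}\label{rank}
The kernel of $B_{\omega_0}$ has dimension at most $46$.
\end{lemma}

\begin{proof}
Otherwise the kernel contains some $P/Q^{16}\neq0$ with $\deg P\leqslant N-47$. Put $H=R/Q^{32}$, a rational function of degree $-2N-3$, and let $c(t)=\sgn(t)w(t)H(t)P(t)$. Then
\[
\sum_{t\in T}c(t)t^m=0\quad(0\leqslant m<N),\qquad\sum_{t\in T}|c(t)t^N|<\infty.
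\]
Consequently the meromorphic function
\[
E(z)=\sum_{t\in T}\frac{c(t)}{z-t}=\frac1{z^N}\sum_{t\in T}\frac{c(t)t^N}{z-t}
\]
is $O(|z|^{-N})$ as $z\to\infty$ at distance at least $1/8$ from $\Lambda$.

By \eqref{R}, we have $U(z)H(z+1)=V(z)H(z)$ for the polynomials of degree $38$
\[
U(z)=(z+n+1)^{35}\prod_{\theta\in\Theta}(z-n+\theta),\qquad
V(z)=(z-n)^{35}\prod_{\theta\in\Theta}(z+n+\theta).
\]
Consider
\[
Y(z)=U(z)P(z)E(z+1)-V(z)P(z+1)E(z).
\]
Its poles are simple, and they can occur only at points $t$ with $t\in T$ or $t+1\in T$. If both $t$ and $t+1$ lie in $T$, they have the same sign, and the residue of $Y$ at $t$ is
\[
\sgn(t)w(t)P(t)P(t+1)\bigl(U(t)H(t+1)-V(t)H(t)\bigr)=0.
\]
There are eight points $t$ for which exactly one of $t,t+1$ lies in $T$. So the product of $Y$ with a suitable polynomial of degree $8$ is entire. On large circles $|z|\in\Z+\frac18$, this product is
\[
O\bigl(|z|^{8+38+(N-47)-N}\bigr)=O(|z|^{-1}).
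\]
The maximum modulus principle gives $Y=0$, which means that $E/(HP)$ is $1$-periodic. However, the residue of $E/(HP)$ at $t\in\Z+\frac14$ equals $A$ for large positive $t$ and $-A$ for large negative $t$. This is a contradiction.
\end{proof}

The remaining degeneracy is removed by changing a few weights. Let $\lambda=(2n+N)!^{32}$.

\begin{lemma}\label{nonzero}
By adding $\lambda$ to at most $46$ values of $\omega_0$, one can obtain a weight $\omega$ for which
\[
\Delta_n=\det\bigl(B_\omega(e_\alpha,e_\beta)\bigr)_{1\leqslant\alpha,\beta\leqslant N}
\]
is a non-zero integer.
\end{lemma}

\begin{proof}
Start with $\omega=\omega_0$, and suppose that $f\neq0$ lies in the kernel of $B_\omega$. Since $f$ has fewer than $N$ zeros, there is an integer $t_0\in[n+1,n+N]$ with $f(t_0)\neq0$. Add $\lambda$ to $\omega(t_0)$. This adds $\lambda g(t_0)h(t_0)$ to $B_\omega(g,h)$. The form stays integer-valued on $\M_{16}$, because $1\leqslant t_0-k\leqslant2n+N$ for all $k$.

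If $g$ is in the new kernel, pairing it with $f$ gives $g(t_0)=0$, and so $g$ is also in the old kernel. Thus the kernel has become strictly smaller, and $t_0$ will not be chosen again. By Lemma \ref{rank}, the form is non-degenerate after at most $46$ steps.
\end{proof}

\section{Asymptotics and Proof of Theorem \ref{main}}\label{sec:asymp}

In this section the implied constants depend at most on $A$. Put
\[
\varphi(x,y)=\log\frac{x^2+9}{x^2-y^2},\qquad J=\int_1^5\!\int_{-1}^1\varphi(x,y)\,{\rm d}y\,{\rm d}x.
\]
For $x>1\geqslant|y|$, the function $\varphi$ is positive, decreasing in $x$ and increasing in $|y|$.

\begin{lemma}\label{minor}
Uniformly for distinct $t_1,\ldots,t_N\in T$, we have
\[
\bigl(\det(e_\alpha(t_j))\bigr)^2\leqslant D^{17N}\exp\bigl((128J-1536-1024\log3)n^2+O(n\log n)\bigr).
\]
\end{lemma}

\begin{proof}
Cauchy's formula reads
\[
\det\left(\frac1{t_j-y_\alpha}\right)=\pm\frac{\prod_{j<j'}(t_{j'}-t_j)\prod_{\alpha<\beta}(y_\beta-y_\alpha)}{\prod_{j,\alpha}(t_j-y_\alpha)}.
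\]
Split the $y_\alpha$ into groups of $16$, one for each $k$. Take divided differences within each group, and let the group tend to $k$. The corresponding columns become $(t_j-k)^{-i}$ for $1\leqslant i\leqslant16$. Since $2(1+2+\cdots+16)(2n+1)=17N$, we obtain
\begin{equation}\label{cauchy}
\bigl(\det(e_\alpha(t_j))\bigr)^2=D^{17N}\prod_{k<k'}(k'-k)^{512}\cdot\frac{\prod_{j<j'}(t_{j'}-t_j)^2}{\prod_jQ(t_j)^{32}}.
\end{equation}
Comparison with an integral gives
\begin{equation}\label{poles}
\sum_{k<k'}\log(k'-k)=\sum_{m=1}^{2n}(2n+1-m)\log m=2n^2\log(2n)-3n^2+O(n\log n).
\end{equation}

The points $z_j=(t_j-3n\sqrt{-1})/(t_j+3n\sqrt{-1})$ lie on the unit circle. Hadamard's inequality for their Vandermonde matrix yields
\[
\prod_{j<j'}\frac{(6n)^2(t_{j'}-t_j)^2}{(t_j^2+9n^2)(t_{j'}^2+9n^2)}=\prod_{j<j'}|z_{j'}-z_j|^2\leqslant N^N.
\]
As $Q(t)^2=\prod_k(t^2-k^2)$, the last quotient in \eqref{cauchy} is therefore at most
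\begin{equation}\label{points}
\frac{N^N}{(6n)^{N(N-1)}}\prod_j\frac{(t_j^2+9n^2)^N}{Q(t_j)^{32}}
=\frac{N^N}{(6n)^{N(N-1)}}\exp\Biggl(16\sum_{j,k}\varphi\left(\frac{|t_j|}n,\frac kn\right)\Biggr).
\end{equation}
By monotonicity, the sum is largest when the $t_j$ are the $N$ points of $T$ nearest to the origin. Hence
\begin{equation}\label{riemann}
\sum_{j,k}\varphi\left(\frac{|t_j|}n,\frac kn\right)\leqslant2\sum_{m=1}^{16n+8}\sum_k\varphi\left(1+\frac m{4n},\frac kn\right)\leqslant8Jn^2+O(n\log n).
\end{equation}
To justify the second inequality, note that a term with $m\leqslant16n$ and $0<|k|<n$ is at most the mean of $\varphi$ over the adjacent $\frac1{4n}\times\frac1n$ rectangle on which $x$ is smaller and $|y|$ is larger. These rectangles lie in $[1,5]\times[-1,1]$ and do not overlap. Each of the $O(n)$ remaining terms is $O(\log n)$.

Insert \eqref{poles}--\eqref{riemann} into \eqref{cauchy}, and use $N=32n+16$. The logarithm of the factor multiplying $D^{17N}$ is at most
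\[
\bigl(1024\log(2n)-1536-1024\log(6n)+128J\bigr)n^2+O(n\log n),
\]
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\omega$ and $\Delta_n$ from Lemma \ref{nonzero}. The $e_\alpha$ are bounded on $T$ and $\omega$ is absolutely summable, so the Cauchy--Binet formula applies:
\begin{equation}\label{binet}
\Delta_n=\sum_{\substack{t_1<\cdots<t_N\\t_j\in T}}\omega(t_1)\cdots\omega(t_N)\bigl(\det(e_\alpha(t_j))\bigr)^2.
\end{equation}
Put $\Omega=2^{16n}D^3$. For $t>n$, each factor in the numerator of \eqref{R} satisfies $0<t-\ell-\theta<t-\ell$. Since $R$ is odd, it follows that $|R(t)|\leqslant\Omega(|t|-n)^{-3}$ on $T$. Thus $\sum_{t\in T}|\omega_0(t)|/\Omega=O(1)$. As $\log\lambda=O(n\log n)$, we get
\[
\sum_{t_1<\cdots<t_N}|\omega(t_1)\cdots\omega(t_N)|
\leqslant\Omega^N\prod_{t\in T}\left(1+\frac{|\omega(t)|}{\Omega}\right)
\leqslant\Omega^N(1+\lambda)^{46}e^{O(1)}=\Omega^Ne^{O(n\log n)}.
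\]
Together with \eqref{binet} and Lemma \ref{minor}, this gives
\[
\log|\Delta_n|\leqslant20N\log D+16nN\log2+(128J-1536-1024\log3)n^2+O(n\log n).
\]
By the prime number theorem, $\log D=2n+o(n)$. The first two terms on the right therefore contribute $(1280+512\log2+o(1))n^2$, and so
\begin{equation}\label{final}
\log|\Delta_n|\leqslant(128C+o(1))n^2,\qquad\text{where}\quad C=J-2+4\log2-8\log3.
\end{equation}
We check in Section \ref{sec:comp} that $C<0$. Hence $|\Delta_n|<1$ for large $n$, which is impossible for a non-zero integer.
\end{proof}

\begin{remark}
The pole order $35=16+16+3$ is shared between a row, a column and the function $R$. The basis element $f_k^i$ carries only $i$ factors $D$, so the determinant costs $D^{20}$ per row on average, rather than $D^{35}$. This saving, together with the exact normalization in \eqref{cauchy}, plays the role of the factor $\Phi_n$ in \cite{LZ22}.
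\end{remark}

\section{Computational Aspect}\label{sec:comp}

It remains to evaluate the constant $C$ in \eqref{final}. First,
\[
2\int_1^5\log(x^2+9)\,{\rm d}x=2\Bigl[x\log(x^2+9)-2x+6\arctan\frac x3\Bigr]_1^5
=10\log34-2\log10-16+12\arctan\frac67.
\]
Second,
\[
\int_1^5\!\int_{-1}^1\log(x^2-y^2)\,{\rm d}y\,{\rm d}x
=2\int_1^5\bigl((x+1)\log(x+1)-(x-1)\log(x-1)-2\bigr)\,{\rm d}x=36\log3-24.
\]
The difference of these two quantities is $J$. Therefore
\[
C=6+4\log2+10\log34+12\arctan\frac67-2\log10-44\log3.
\]
We have $\log2<0.7$, $\log34<3.53$, $\arctan\frac67=\frac\pi4-\arctan\frac1{13}<0.71$, $\log10>2.3$ and $\log3>1.098$. Thus
\[
C<6+2.8+35.3+8.52-4.6-48.312=-0.292<0,
\]
which is the inequality required in Section \ref{sec:asymp}.

\begin{thebibliography}{FLSZ26}

\bibitem[Ap79]{Ap79} R. Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque \textbf{61} (1979), 11--13.

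\bibitem[BR01]{BR01} K. Ball and T. Rivoal, \emph{Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs}, Invent. Math. \textbf{146} (2001), 193--207.

\bibitem[Br26]{Br26} F. Brown, \emph{Mellin transforms, transfinite diameter and rational approximations of integrals}, arXiv:2604.20741.

\bibitem[Da26]{Da26} M. Davidson, \emph{The irrationality of $\zeta(5)$ and finite windows of odd zeta values}, arXiv:2612.06858.

\bibitem[Fa26]{Fa26} A. Fauzan, \emph{$\zeta(5)$ is irrational}, preprint, Zenodo (2026), doi:10.5281/zenodo.22826419.

\bibitem[FLSZ26]{FLSZ26} S. Fischler, L. Lai, J. Sprang and W. Zudilin, \emph{Many more odd zeta values are irrational}, arXiv:2611.16156.

\bibitem[FSZ19]{FSZ19} S. Fischler, J. Sprang and W. Zudilin, \emph{Many odd zeta values are irrational}, Compos. Math. \textbf{155} (2019), 938--952.

\bibitem[LY20]{LY20} L. Lai and P. Yu, \emph{A note on the number of irrational odd zeta values}, Compos. Math. \textbf{156} (2020), 1699--1717.

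\bibitem[LZ22]{LZ22} L. Lai and L. Zhou, \emph{At least two of $\zeta(5),\zeta(7),\ldots,\zeta(35)$ are irrational}, Publ. Math. Debrecen \textbf{101} (2022), 353--372.

\bibitem[RZ20]{RZ20} T. Rivoal and W. Zudilin, \emph{A note on odd zeta values}, S\'em. Lothar. Combin. \textbf{81} (2020), Article B81b.

\bibitem[Sp18]{Sp18} J. Sprang, \emph{Infinitely many odd zeta values are irrational. By elementary means}, arXiv:1802.09410.

\bibitem[Zu01]{Zu01} W. Zudilin, \emph{One of the numbers $\zeta(5),\zeta(7),\zeta(9),\zeta(11)$ is irrational}, Russian Math. Surveys \textbf{56} (2001), 774--776.

\bibitem[Zu04]{Zu04} W. Zudilin, \emph{Arithmetic of linear forms involving odd zeta values}, J. Th\'eor. Nombres Bordeaux \textbf{16} (2004), 251--291.

\bibitem[Zu17]{Zu17} W. Zudilin, \emph{A determinantal approach to irrationality}, Constr. Approx. \textbf{45} (2017), 301--310.

\bibitem[Zu18]{Zu18} W. Zudilin, \emph{One of the odd zeta values from $\zeta(5)$ to $\zeta(25)$ is irrational. By elementary means}, SIGMA \textbf{14} (2018), Paper 028.

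\end{thebibliography}

\end{document}
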